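# Strongly associative algebras beyond the semiprime case

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra is *strongly associative* if all its partial skew group rings are associative. Dokuchaev and Exel proved that semiprime algebras have this property. We weaken their hypothesis and prove a converse, which shows in particular that the prime radical of a strongly associative algebra has cube zero. Over every field, we then determine the strongly associative algebras that are Artinian, commutative, Noetherian PI, or Hopf algebras. This covers all finite-dimensional algebras and all group algebras.

## 1. Introduction

Algebras are associative, over a field $K$, and need not be unital. A partial action $\alpha$ of a group $G$ on $A$ consists of isomorphisms of ideals $\alpha_g:D_{g^{-1}}\to D_g$ such that $\alpha_1=\mathrm{id}_A$ and $\alpha_{gh}$ extends $\alpha_g\circ\alpha_h$. The skew group ring $A\rtimes_\alpha G=\bigoplus D_g\delta_g$ has product
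$$(a\delta_g)(b\delta_h)=\alpha_g(\alpha_{g^{-1}}(a)b)\delta_{gh}.$$
For an ideal $I$ put $Z(I)=\{z\in I:zI=Iz=0\}$. The ideal is *non-degenerate* if $Z(I)=0$.

### Previous results

Extending work of Exel on $C^*$-algebras, Dokuchaev and Exel [DE, Theorem 3.1] proved that $A\rtimes_\alpha G$ is associative if the left and right multipliers of each $D_g$ commute. This holds if each $D_g$ is idempotent or non-degenerate, so semiprime algebras are strongly associative. They also showed that the algebra of upper triangular $n\times n$ matrices is strongly associative exactly for $n\le2$, and they asked which group algebras are strongly associative.

These sufficient conditions were carried over to twisted partial actions [DES], inverse semigroups [EV, TM] and categories [CFM]. To my knowledge they remain the best general results, and no classification was known for commutative or for finite-dimensional algebras.

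I recall that the question on finite group algebras was taken up by Lisi, but I could not verify that reference. I claim no priority for the finite-group case of Corollary D.

### Notation

Write $A^1=K\oplus A$ for the algebra with a new identity adjoined, and $R$ for the sum of the nilpotent ideals of $A$.

An ideal $T$ is *left scalar* if every element of $A$ acts on it from the left as a scalar. Equivalently, $MT=0$ for an ideal $M$ of codimension one in $A^1$. *Right scalar* is defined likewise.

An ideal $T$ is *exceptional* if $K=\mathbb F_2$, $T^2=0$, $\dim T=2$, and both the left and the right multiplications by $A^1$ form the unique subfield $\mathbb F_4$ of $\operatorname{End}_K(T)$.

The *mirror image* of a statement is the same statement for the opposite algebra.

### New results

**Theorem A.** *Let $A$ be any algebra.*

1. *Suppose that $R^3=0$, that every ideal $I$ is non-degenerate or contained in $I^2+R$, and that some ideal $M$ of codimension one in $A^1$ satisfies*
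$$Mu\subseteq Ku^2\quad\text{for all }u\in R.\tag{$*$}$$
*Then $A$ is strongly associative.*
2. *If $A$ is strongly associative, then every square-zero ideal is left scalar, right scalar or exceptional, and $R^3=0$.*
3. *Suppose that $A$ is unital and has no quotient $K$ (nor $\mathbb F_4$, if $K=\mathbb F_2$). Then $A$ is strongly associative if and only if it is semiprime.*

The semiprime theorem of [DE] is the case $R=0$ of part 1. Part 1 also applies to $\left(\begin{smallmatrix}K&V\\0&C\end{smallmatrix}\right)$, where $C$ is any unital von Neumann regular algebra and $V$ is any right $C$-module. If $\dim V\ge2$, the ideal $V$ fails the multiplier hypothesis of [DE, Theorem 3.1].

For an algebra $N$ with $N^3=0$, put
$$X=\{x\in N:Nx=0\},\qquad Y=\{y\in N:yN=0\},\qquad S=X\cap Y\supseteq N^2 .$$
Consider the following conditions.

* **(N1)** If $u^2=0$, then $u\in X\cup Y$.
* **(N2)** If $y\in Y\setminus S$ and $uy=0$, then $uN\subseteq Ku^2$.
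* **(N3)** If $x\in X\setminus S$ and $y\in Y\setminus S$, then two of the spaces $xN$, $Ny$, $S$ coincide.
* **(N4)** Let $y\in Y\setminus S$, let $u\notin Ky+S$ satisfy $uy=0$, and let $P$ be a subspace with $Ny\subseteq P\subseteq S$. Let $b\in N$ satisfy $b^2=0\Leftrightarrow u^2=0$ and $b^2\in P\Leftrightarrow u^2\in P$. Suppose that either (i) $Nu+P\ne S$, or (ii) some $x\in X\setminus S$ has $xb=0$ and $xN\subseteq P$. Then $bN\subseteq P+Kb^2$.

If $X=Y$, only (N1) has any content.

A *twisted $\mathbb F_4$-algebra* is a finite unital graded $\mathbb F_2$-algebra $\Lambda=F\oplus V\oplus T$, in degrees $0,1,2$, with $F=\mathbb F_4$, $V\neq0$, $\dim_FT=1$, and
$$t\tau=\tau t,\qquad tv=v\bar t,\qquad v^2\ne0\qquad(t\in F,\ \tau\in T,\ 0\ne v\in V).\tag{1}$$
Here $\bar t=t^2$. An example is the skew polynomial quotient $\mathbb F_4[x;\mathrm{Frob}]/(x^3)$.

Call $A$ *Artinian* if $A^1$ is left or right Artinian. This includes all finite-dimensional algebras. Semisimple algebras are Artinian and may be zero.

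**Theorem B.** *An Artinian algebra $A$ is strongly associative if and only if one of the following holds.*

* **(a)** *$R^3=0$, and $(*)$ or its mirror image holds for some ideal $M$ of codimension one in $A^1$.*
* **(b)** *$A\cong B\times N$ or $A\cong B\times N^1$, where $B$ is semisimple and $N$ is a finite-dimensional algebra with $N^3=0$ satisfying (N1)–(N4) and their mirror images.*
* **(c)** *$K=\mathbb F_2$, and either $R$ is exceptional or $A$ is the product of a semisimple algebra and a twisted $\mathbb F_4$-algebra.*

**Theorem C.** *Suppose that $A$ is not semiprime.*

1. *If $A$ is commutative, it is strongly associative if and only if $A/R$ is von Neumann regular and one of the following holds: $R$ is exceptional, or some ideal of codimension one in $A^1$ annihilates every $u\in A$ with $u^2=0$.*
2. *If $A$ is a unital, left and right Noetherian PI algebra, it is strongly associative if and only if it is Artinian and appears in Theorem B.*
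3. *If $A$ is a Hopf algebra, it is strongly associative if and only if $p=\operatorname{char}K\in\{2,3\}$ and $A\cong B\times K[x]/(x^p)$ as an algebra, with $B$ finite-dimensional and semisimple.*

**Corollary D.** *For any group $G$, the algebra $KG$ is strongly associative if and only if it is semiprime, or $p=\operatorname{char}K\in\{2,3\}$ and $G=Q\rtimes\langle g\rangle$ is finite, with $g$ of order $p$ and $C_Q(g)=1$. The case $Q=1$ is allowed.*

Outside the classes in Theorems A(3), B and C, we obtain only the conditions of Theorem A and do not claim a full classification.

## 2. The defect of an isomorphism

Let $\theta:I\to J$ be an algebra isomorphism between ideals of $A$. Its *defect* is the trilinear map
$$\Delta_\theta(a,b,c)=a\,\theta(bc)-\theta\bigl(\theta^{-1}(a\theta(b))\,c\bigr)\qquad(a,c\in A^1,\ b\in I).$$
Write $\ell_a$ and $r_c$ for left and right multiplication. Then $\Delta_\theta=0$ says that every $\ell_a$ commutes with every $\theta r_c\theta^{-1}$ on $J$. The defect vanishes if $a=1$ or $c=1$, so it suffices to test $a,c$ in an ideal of codimension one in $A^1$.

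Call $\theta$ *admissible* if all its powers $\theta^n$ ($n\geq1$), taken as partial bijections, have ideals as domain and range. If $\theta(I\cap J)=I\cap J$, these domains and ranges equal $I\cap J$ for $n\ge2$, so $\theta$ is admissible. In particular, automorphisms of ideals are admissible.

**Lemma 1.** *$A$ is strongly associative if and only if $\Delta_\theta=0$ for every admissible $\theta$. Strong associativity passes to the opposite algebra.*

*Proof.* The proof of [DE, Theorem 3.1] shows that $A\rtimes_\alpha G$ is associative if and only if $\Delta_{\alpha_g}=0$ for all $g$. The identity $\alpha_g(D_{g^{-1}}\cap D_h)=D_g\cap D_{gh}$ gives $\operatorname{ran}\alpha_g^n=D_g\cap\dots\cap D_{g^n}$, and similarly for domains. So $\alpha_g$ is admissible. Conversely, an admissible $\theta$ defines the partial action $n\mapsto\theta^n$ of $\mathbb Z$.

Finally, the defect of $\theta$ in the opposite algebra is $-\theta(\Delta_{\theta^{-1}}(c,\theta(b),a))$. ∎

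**Lemma 2.** *Suppose that $R$ is nilpotent and every ideal $I$ is non-degenerate or contained in $I^2+R$. Then it suffices in Lemma 1 to consider ideals contained in $R$.*

*Proof.* Let $\theta:I\to J$ be admissible. We first repeat the computations behind [DE, Proposition 2.5]. For $j=\theta(i)\in J$, each of the two terms of $\Delta_\theta(a,b,c)$ becomes $a\theta(b)\theta(ci)$ on right multiplication by $j$. Each becomes $\theta(\theta^{-1}(ja)bc)$ on left multiplication by $j$. So $\Delta_\theta$ takes values in $Z(J)$, and vanishes if $I$ is non-degenerate. For $b=b_1b_2$ with $b_1,b_2\in I$, both terms equal $a\theta(b_1)\theta(b_2c)$. So $\Delta_\theta$ vanishes for $b\in I^2$.

We may therefore assume $I=I^2+(I\cap R)$ and $b\in I\cap R$. The ideal $T$ of $A$ generated by $\theta(I\cap R)$ satisfies $T^3\subseteq JTJ\subseteq\theta(I\cap R)$ (Andrunakievich's argument). Hence $T\subseteq R$. By symmetry $\theta(I\cap R)=J\cap R$. This restriction of $\theta$ is admissible, since the domains and ranges of its powers are those of $\theta$ intersected with $R$. ∎

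**Lemma 3.** *Let $J$ be an ideal and $a,c\in A^1$.*

1. *Let $T\subseteq Z(J)$ be an ideal of $A$, and let $f:J\to T$ be linear with $f(J^2+T)=0$. Then $1+f$ is an automorphism of $J$, and*
$$\Delta_{1+f}(a,b,c)=af(bc)-af(b)c+f(ab)c-f(abc).\tag{2}$$
*If $A$ is strongly associative, $T\ne0$ and $aT=Tc=0$, then $aJc\subseteq J^2+T$.*
2. *If $A$ is strongly associative, $z\in Z(J)$, $az=0$ and $zc\notin Kz$, then $aJ\subseteq J^2+Kz$.*

*Proof.* If $f:J\to Z(J)$ is linear with $f(J^2)=0$ and $f^2=0$, then $1+f$ is an algebra automorphism with inverse $1-f$.

In part 1, expanding the defect gives (2). Under the further hypotheses, (2) says that $f(abc)=0$ for every such $f$. Hence $abc\in J^2+T$.

In part 2, take $f(b)=\varphi(b)z$, where $\varphi$ is any functional on $J$ vanishing on $J^2+Kz$. Then $\Delta_{1+f}(a,b,c)\equiv\varphi(ab)zc\pmod{Kz}$. Hence $\varphi(ab)=0$. ∎

## 3. Proof of Theorem A

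**Lemma 4.** *Let $\ell,r$ be non-scalar endomorphisms of a vector space $T$. If $\ell$ commutes with every conjugate of $r$, then $K=\mathbb F_2$, $\dim T=2$ and $K[\ell]=K[r]\cong\mathbb F_4$.*

*Proof.* Choose $z$ with $rz\notin Kz$, and a functional $\varphi$ with $\varphi(z)=0$ and $\varphi(rz)=1$. Put $f=\varphi(\cdot)z$. The operator
$$(1+f)r(1-f)-r=fr-rf-frf$$
fixes $z$ and sends $rz$ into $-rz+Kz$, so its image is the plane spanned by $z$ and $rz$. It commutes with $\ell$, so $\ell$ preserves this plane. Replacing $r$ by its conjugates shows that $\ell$ preserves every plane. If $\dim T\ge3$, then $\ell$ preserves every line and is scalar. So $\dim T=2$.

The centralizer of $\ell$ is now the two-dimensional algebra $F=K[\ell]$. Every conjugate of $r$ generates $F$, so $GL(T)$ normalizes $F$. If $F$ preserved one line, it would preserve all lines. Hence $F$ is a quadratic field extension of $K$, and $T=Fz$. The stabilizer of $z$ in $GL(T)$ therefore embeds by conjugation in $\operatorname{Aut}_KF$, which has order at most two. This stabilizer has $|K|(|K|-1)$ elements, so $|K|=2$. ∎

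*Proof of Theorem A(2).* Let $T$ be a square-zero ideal. Every $\theta\in GL(T)$ is admissible, so each $\ell_a|_T$ commutes with every conjugate of each $r_c|_T$. If $T$ is scalar on neither side, Lemma 4 shows that it is exceptional.

In all cases a maximal ideal of $A^1$ annihilates $T$ on one side, so $RT=0$ or $TR=0$. Suppose an ideal $I$ satisfies $I^n\ne0=I^{n+1}$ with $n\ge3$. Then $T=I^{n-1}$ has square zero, which gives $I^n=0$, a contradiction. So all nilpotent ideals have cube zero. Any three elements of $R$ lie in one nilpotent ideal, so $R^3=0$. ∎

*Proof of Theorem A(1).* By $(*)$ we have $MR\subseteq R^2$, so $RMR=0$. For $b\in R$ and $c\in M$ it follows that $(bc)^2=0$, and then $Mbc=0$ by $(*)$. Since $R\subseteq M$, this gives $R^2M=0$.

Let $\theta:I\to J$ be an isomorphism of ideals contained in $R$, and let $a,c\in M$ and $b\in I$. Since $\theta(bc)^2=0$, we have $a\theta(bc)=0$. Also $a\theta(b)\in K\theta(b^2)$, so $\theta^{-1}(a\theta(b))c\in R^2M=0$. Thus $\Delta_\theta=0$, and Lemma 2 applies. ∎

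Part 3 follows, because in a unital algebra a nonzero scalar ideal yields a quotient $K$ and an exceptional ideal yields a quotient $\mathbb F_4$.

## 4. Nilpotent algebras

**Proposition 5.** *A finite-dimensional algebra $N$ with $N^3=0$ is strongly associative if and only if (N1)–(N4) and their mirror images hold.*

We first record a consequence of (N2). Put $U=\{u\in N:uY=0\}\supseteq Y$. Then
$$U=\{u:uy=0\}\qquad\text{for every }y\in Y\setminus S.\tag{3}$$
Indeed, suppose $uy=0$ and $uy'\ne0$ with $y'\in Y$. By (N2) we may rescale $y'$ so that $uy'=u^2$. Then $(u-y')y=0$ and $(u-y')^2=0$. So (N2) gives $uN=(u-y')N=0$, a contradiction.

By (3), $\dim Ny$ is independent of $y\in Y\setminus S$. Likewise, the mirror image of (N2) makes $\dim xN$ independent of $x\in X\setminus S$.

### Necessity

Let $N$ be strongly associative. By Lemma 1 the mirror images need no separate proof.

**(N1).** If $u^2=0$, then $Ku+S$ is a square-zero ideal. Since $N$ is nilpotent, Theorem A(2) puts this ideal inside $X$ or $Y$.

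**(N2).** The ideal $J=Ku+Ky+S$ has $y\in Z(J)$ and $J^2=Ku^2$. Choose $a\in N$ with $ay\ne0$. As $ay\in S$, we have $ay\notin Ky$. The mirror image of Lemma 3(2) gives $uN\subseteq(Ku^2+Ky)\cap S=Ku^2$.

**(N3).** Suppose the three spaces are distinct. By symmetry, assume that some $s=xc$ with $c\in N$ is not in $Ny$. Choose hyperplanes $H\supseteq xN$ and $H'\supseteq Ny$ of $S$ with $s\notin H'$, and choose $s'\in H'\setminus H$.

The square-zero ideals $I=Kx+H$ and $J=Ky+H'$ meet in $H\cap H'$. Define $\theta:I\to J$ to be the identity on $H\cap H'$, with $\theta(s)=y$ and $\theta(x)=s'$. It is admissible, and $\Delta_\theta(a,x,c)=ay$ for $a\in N$. This is not always zero, a contradiction.

**(N4).** Suppose $s=bc\notin P+Kb^2$ for some $c\in N$. By (N2), $b\notin U$. Choose a hyperplane $H\supseteq P+Kb^2$ of $S$ with $s\notin H$.

In case (i), put $x=0$, choose a hyperplane $H'\supseteq Nu+P$ of $S$, and set
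$$I=Kb+S,\qquad J=Ku+Ky+H'.$$
Here $J$ is an ideal because $uN\subseteq Ku^2\subseteq Nu$.

In case (ii), choose a hyperplane $H'\supseteq P+Ku^2$ of $S$. This is possible because $\dim(P+Ku^2)=\dim(P+Kb^2)$. Choose $s'\in S\setminus H'$ and set
$$I=Kb+Kx+S,\qquad J=Ku+Ky+S.$$
Here $b$ and $x$ are independent modulo $U$. Indeed, if $v=\beta b+\gamma x\in U$, then (N2) gives $vN\subseteq K\beta^2b^2$. If $\beta\ne0$, this gives $bN\subseteq P+Kb^2$. If $\beta=0\ne\gamma$, it gives $x\in S$. Both are false.

In either case, choose a linear bijection $\theta:H\to H'$ with $\theta(P)=P$ and $\theta(b^2)=u^2$. Extend it by $\theta(b)=u$ and $\theta(s)=y$, and in case (ii) by $\theta(x)=s'$. Among the listed spanning elements of $I$ and $J$, the only possibly nonzero products are $b^2$ and $u^2$. So $\theta:I\to J$ is an algebra isomorphism.

Since $J\subseteq U$ and $I\cap U=S$, we have $I\cap J\subseteq S$. Hence, for $n\ge2$,
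$$P\subseteq\operatorname{dom}\theta^n\subseteq Kx+S,\qquad P\subseteq\operatorname{ran}\theta^n\subseteq Ky+S.$$
These subspaces are ideals because $xN+Ny\subseteq P$. Thus $\theta$ is admissible.

There is $a\in N\setminus U$ with $au\in H'$: take $a=b$ in case (i), and a suitable nonzero $a\in Kb+Kx$ in case (ii). Then $\theta^{-1}(au)\in S$, so $\Delta_\theta(a,b,c)=ay$. This is nonzero by (3), a contradiction.

### Sufficiency

Assume the conditions and their mirror images. It suffices to prove that $\theta(IN)\subseteq X$ for every admissible $\theta:I\to J$. The mirror statement for $\theta^{-1}$ then gives $\theta^{-1}(NJ)\subseteq Y$, so both terms of the defect vanish for $a,c\in N$.

Suppose that $\theta(IN)\not\subseteq X$. Since $IN\subseteq Z(I)$, we get $Z(J)\not\subseteq X$. A vector space is never the union of two proper subspaces, so (N1) gives $Z(J)\subseteq Y$. Thus $Z(J)$ contains an element of $Y\setminus S$, and $J\subseteq U$ by (3). Now (N2) gives
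$$Z(J)=J\cap Y=\{u\in J:u^2=0\}.$$

If $Z(I)\not\subseteq X$, the same argument gives $I\subseteq U$. Then $IN\subseteq I^2$ by (N2), and $\theta(IN)\subseteq J^2\subseteq X$, contrary to assumption. So $Z(I)\subseteq X$, and therefore
$$Z(I)=I\cap X=\{b\in I:b^2=0\},\qquad\theta(I\cap X)=J\cap Y,\qquad I\cap Y\subseteq S.\tag{4}$$

The ideals $J_n=\operatorname{ran}\theta^n$ decrease, and $J_{n+1}=\theta(I\cap J_n)$. Once they stabilize, counting dimensions gives $J_n\subseteq I$, and hence $J_n\cap Y\subseteq S$. So there is a largest $n\ge1$ with $J_n\cap Y\not\subseteq S$. Choose $y\in(J_n\cap Y)\setminus S$ and put $P_0=J_n\cap S$. Then
$$Ny\subseteq P_0,\qquad\theta(I\cap P_0)\subseteq J_{n+1}\cap Y\subseteq P_0.\tag{5}$$

Call $b\in I$ *bad* if $\theta(bN)\not\subseteq S$. The elements that are not bad form a proper subspace of $I$. By (5),
$$bN\not\subseteq P_0+Kb^2\qquad\text{for every bad }b.\tag{6}$$
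Fix $s\in IN\subseteq S$ with $\theta(s)\notin S$. By (4), $\theta(s)\notin I$. So the ideal $I_2=\operatorname{dom}\theta^2$ does not contain $s$. In particular,
$$xN\ne S\qquad\text{for every }x\in I_2.\tag{7}$$

**Case 1: $I^2=0$.** Then $I\subseteq X$. Choose a bad $b$; it is not in $S$. By (6), $bN\not\subseteq Ny$, so (N3) forces $bN=S$. Hence $S\subsetneq I$, and $xN=S$ for every $x\in X\setminus S$ by constancy of dimension. By (7) and $s\notin I_2$, we get $I_2\subsetneq S$. As $J\cap S\subseteq I\cap J=\theta(I_2)$,
$$\dim(J\cap S)\le\dim S-1\le\dim J-2.$$
So there is $u\in J\setminus(Ky+S)$. We have $b^2=u^2=uy=0$ and $Nu+P_0\subseteq J\cap S\ne S$. Thus (N4)(i) contradicts (6).

**Case 2: $I^2\ne0$.** Choose a bad $b\notin Z(I)$ and put $u=\theta(b)$. Then $b^2$ and $u^2$ are nonzero, $u\notin Y$, and $uy=0$.

Put $P=P_0+Kb^2$ if $u^2\in P_0$, and $P=P_0$ otherwise. By (5), $b^2\in P\Leftrightarrow u^2\in P$. By (6), $bN\not\subseteq P+Kb^2$, and in particular $P\ne S$. Hence both alternatives in (N4) must fail. In particular $Nu+P=S$.

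If $n=1$, then $Nu\subseteq J\cap S=P_0$, which is impossible. So $n\ge2$. If $u^2\in P_0$, then $u^2\in J_2=\theta(I\cap J)$, so $b^2\in J$. In all cases $P\subseteq J$, and therefore $S=Nu+P\subseteq J$.

The subspace $\theta^{-1}(S)\subseteq I\cap X$ has dimension $\dim S$ and misses $s$. So it contains some $x\notin S$, and $xb=0$ by (4). If $xN=S$, then $S\subseteq I$ and $x\in I_2$, contradicting (7). Also $Ny\subseteq P\ne S$. So (N3) gives $xN=Ny\subseteq P$. Thus alternative (ii) of (N4) holds, a contradiction. ∎

**Example.** Condition (N4) cannot be omitted. Let $N$ have basis $x,y_1,\dots,y_q,w_1,\dots,w_q$, with $xy_i=w_i$ and all other products of basis elements zero. Conditions (N1)–(N3), and the mirror images of all four conditions, hold for every $q$. Condition (N4) holds exactly for $q\le2$. For $q\geq3$ it fails with $b=x$, $y=y_1$, $u=y_2$ and $P=Kw_1$.

## 5. Exceptional ideals

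**Lemma 6.** *Let $A$ be strongly associative with an exceptional ideal $T$. Then $T$ is its only nonzero square-zero ideal. If $R\ne T$, then $R^2=T$, some ideal $M$ with $F=A^1/M\cong\mathbb F_4$ annihilates $T$ and $V=R/T$ on both sides, and (1) holds.*

*Proof.* Let $T'$ be a square-zero ideal. Since $T$ is a minimal ideal, either $T\subseteq T'$ or $T\cap T'=0$. So $T+T'$ has square zero. It is scalar on neither side, so it has dimension two by Theorem A(2). Hence $T'\subseteq T$.

Suppose $R\ne T$. Then $R^2\neq0$, so $R^2=T$. Let $M$ be the left annihilator of $T$ in $A^1$. Since $(MR)^2\subseteq MR^2=0$, we have $MR\subseteq T$. Then $RMR=0$, so $(RM)^2=0$ and $RM\subseteq T$. Finally $TM=R(RM)=0$.

As $F\otimes_{\mathbb F_2}F\cong F\times F$, the bimodule $V$ splits as $V_+\oplus V_-$, where $tv=vt$ on $V_+$ and $tv=v\bar t$ on $V_-$. Let $0\ne v\in V_\pm$. The preimage $J$ of $Fv$ in $R$ is an ideal larger than $T$, so $0\ne J^2=Fv^2$. Since $v^2$ commutes with $F$, so does $T$.

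If $v\in V_+$, define $f:J\to T$ through $J/T$ by $f(tv)=\bar tv^2$. For $b$ lifting $v$ and $a,c\in F$, formula (2) gives the defect $(a-\bar a)(\bar c-c)v^2$. This is not always zero. Hence $V=V_-$. ∎

**Lemma 7.** *Suppose that $R$ is exceptional, or that $A$ is the product of a semisimple algebra and a twisted $\mathbb F_4$-algebra. Then $\Delta_\theta=0$ for every isomorphism $\theta:I\to J$ of ideals contained in $R$.*

*Proof.* The first case holds because $GL_2(\mathbb F_2)$ normalizes the commutative algebra $\mathbb F_4$.

In the second case, $A^1$ acts on $R=V\oplus T$ through $\Lambda=F\oplus R$. Assume $I\ne0$. By (1), $T=\{u\in R:u^2=0\}$, and both $I$ and $J$ contain $T$. So $\theta(T)=T$. We can therefore write $\theta=(1+f)\theta_0$, where $\theta_0:I\to J$ is a graded isomorphism and $f:J\to T$ vanishes on $T$.

The map $\theta|_T$ is $\sigma$-semilinear for some automorphism $\sigma$ of $F$. For $v\in I\cap V$, the element $\theta_0(tv)-\sigma(t)\theta_0(v)$ lies in $J\cap V$ and annihilates $J\cap V$ from the left. It is zero by (1). Thus $\theta_0$ is $\sigma$-semilinear on the left, and by (1) also on the right.

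If $a,c\in R$, both terms of $\Delta_\theta(a,b,c)$ vanish. If $a\in R$ and $c\in F$, both equal $a\theta(b)\sigma(c)$. If $a\in F$ and $c\in R$, both equal $\theta(\sigma^{-1}(a)bc)$.

For $a,c\in F$ we have $\Delta_\theta(a,b,c)=\Delta_{1+f}(a,\theta_0(b),\sigma(c))$. The map $f:J/T\to T$ is the sum of a left $F$-linear map and a left $F$-antilinear map. By (1), the latter is right $F$-linear. The expression (2) vanishes for each summand. ∎

## 6. Proof of Theorem B

Let $A$ be Artinian. Then $R$ is the nilpotent Jacobson radical of $A^1$, and Lemma 2 applies.

If $A=B\times N$ or $A=B\times N^1$, with $B$ semisimple and $N$ nilpotent, then $A^1$ acts on $R=N$ through $N^1$. By Lemma 2, $A$ is strongly associative if and only if $N$ is. Sufficiency in Theorem B now follows from Theorem A(1), Proposition 5 and Lemma 7.

For necessity we use a splitting observation. Let $M$ be a maximal ideal of $A^1$, and let $e\in M$ be an idempotent lifting the identity of $M/R$. Then $M=A^1eA^1+R$, and $e$ is central modulo $R$. If $eR=Re=0$, then $eA^1(1-e)=(1-e)A^1e=0$. Hence
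$$A^1=eA^1\times\Lambda,\qquad eA^1\text{ semisimple},\qquad\Lambda/R\cong A^1/M.\tag{8}$$
If also $A^1/M=K$, then $\Lambda=K\oplus R$ has finite length and hence finite dimension. In that case $A\cong B\times R$ or $A\cong B\times R^1$ with $B$ semisimple, and Proposition 5 shows that a strongly associative $A$ satisfies (b).

Now let $A$ be strongly associative, so that $R^3=0$.

Suppose first that $A$ has an exceptional ideal $T$. If $R=T$, then (c) holds. Otherwise take $M$ from Lemma 6. We have $M^2R=RM^2=0$, so (8) holds with $\Lambda$ finite and $\Lambda/R=\mathbb F_4$. Since $A$ has codimension one in $A^1$, we get $A=B\times\Lambda$ with $B$ semisimple. Wedderburn's principal theorem gives $\Lambda=F\oplus R$ with $F\cong\mathbb F_4$. As $F\otimes F$ is semisimple, $T$ has an $F$-bimodule complement $V$ in $R$. By Lemma 6, (c) holds.

Assume from now on that there is no exceptional ideal. If $R^2=0$, Theorem A(2) gives (a). So let $R^2\ne0$. For every square-zero ideal $T$, the ideal $T+R^2$ also has square zero. Up to symmetry there are two cases.

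**Case I: every square-zero ideal is left scalar.** Let $M$ be the left annihilator of $R^2$ in $A^1$. It has codimension one. Considering $T+R^2$ shows that $MT=0$ for every square-zero ideal $T$.

Since $(MR)^2=0$, we get $M^2R=0$. Hence $RMR=0$ and $(RM)^2=0$. So $MRM=0$, and in particular $R^2M=0$. With $e$ as above, $eR=0$ and therefore $MR=R^2$. If $Re=0$, then (b) holds.

Otherwise choose $0\ne v\in Re$ and $0\ne w\in R^2$, and put $z=v+w\in RM$. Then $Mz=0$. Since $ve=v$ and $we=0$, we have $ze=v\notin Kz$ and $z\notin R^2$.

For $u\in R$, the subspace $J=Ku+RM$ is an ideal. As $RM$ annihilates $R$ on both sides, $J^2=Ku^2$ and $z\in Z(J)$. Lemma 3(2) gives
$$Mu\subseteq(Ku^2+Kz)\cap R^2=Ku^2.$$
So (a) holds.

**Case II: some square-zero ideal is not left scalar, and some is not right scalar.** Adding $R^2$ to these two ideals shows that $MR^2=0=R^2M'$ for ideals $M,M'$ of codimension one in $A^1$. Define ideals
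$$X=\{x\in R:Mx=0\},\qquad Y=\{y\in R:yM'=0\},\qquad W=X\cap Y\supseteq R^2.$$
Then $RX=YR=0$, and every square-zero ideal lies in $X$ or in $Y$. By hypothesis neither of $X,Y$ contains the other. So $X+Y$ does not have square zero, that is, $XY\ne0$. Note also that $XW=WY=0$.

Over $A^1/R$, the right module $X/W$ and the left module $Y/W$ are semisimple. Preimages of their submodules are ideals of $A$. Let $I/W\subseteq X/W$ and $J/W\subseteq Y/W$ be any simple submodules with $IJ\ne0$. Such pairs exist because $XY\neq0$. Multiplication is a nonzero balanced pairing of these two modules. So they belong to the same simple factor $\Sigma$ of $A^1/R$, and they have the same dimension over $K$.

We claim that $\Sigma$ is the factor $A^1/M'$. Otherwise choose $c\in M'$ mapping to the identity of $\Sigma$. Then $r_c$ is a projection of $I$ with kernel $W$. Choose a linear bijection $\theta:I\to J$ that is the identity on $W=I\cap J$. It is an admissible isomorphism of square-zero ideals. So the projection $\theta r_c\theta^{-1}$ commutes with all left multiplications. Its image $C$ is thus a left ideal with $J=W\oplus C$. Then
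$$IJ=IC\subseteq C\cap R^2=0,$$
a contradiction. This proves the claim. By symmetry $\Sigma$ is also the factor $A^1/M$, so $M=M'$.

The claim shows that each simple submodule $I/W$ of $X/W$ satisfies $IM\subseteq W$ or $IY=0$. Hence $XMY=0$. The ideal $XM+Y$ therefore has square zero. It is not contained in $X$, so $XM\subseteq Y$ and $XM^2=0$.

Similarly $R(RM+X)=0$, so $RM+X$ has square zero. It is not contained in $Y$, so $RM\subseteq X$. Thus $RM^3=0$, and by symmetry $M^3R=0$. Hence $Re=eR=0$, and (b) holds. ∎

## 7. Proofs of Theorem C and Corollary D

### Commutative algebras

Let $A$ be strongly associative with $R\ne0$. If it has an exceptional ideal $T$, then $R=T$ by Lemma 6, because (1) contradicts commutativity. Otherwise all square-zero ideals are scalar, hence annihilated by $R$. Their sum $T$ then has square zero, so it is scalar. It contains every $u$ with $u^2=0$.

In both cases the annihilator $M$ of $T$ is a maximal ideal of $A^1$. For $x\in A\cap M$, apply Lemma 3(1) with $J=x^3A^1+T$ and $a=c=x$. This gives $x^5-x^6r\in T$ for some $r\in A^1$. So $x(1-xr)$ is nilpotent, and $x\in x^2A^1+R$.

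For arbitrary $x\in A$, choose $r\in A^1$ with $x-x^2r\in M$. Applying the previous conclusion to $x-x^2r$ again gives $x\in x^2A^1+R$. Thus $A/R$ is von Neumann regular.

Conversely, let $A/R$ be regular, so that $I\subseteq I^2+R$ for every ideal $I$. If $R$ is exceptional, use Lemmas 2 and 7. Otherwise let $M$, of codimension one, annihilate all elements of square zero. Every square-zero ideal is then scalar, so the argument of Section 3 gives $R^3=0$, and hence $MR^2=0$.

Let $\theta:I\to J$ be an isomorphism of ideals contained in $R$. For $a,c\in M$ and $b\in I$, the elements $\theta(bc)$ and $\theta^{-1}(a\theta(b))$ have square zero. So both terms of the defect vanish, and Lemma 2 applies. ∎

### Noetherian PI algebras

We must show that a strongly associative, non-semiprime $A$ is Artinian. We use two standard results [R]. A nonzero ideal of a semiprime PI ring contains a nonzero central element (Rowen). A simple unital PI ring is finite-dimensional over its centre (Kaplansky).

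Let $T\ne0$ be a square-zero ideal. It is finitely generated on each side, so it is finite-dimensional by Theorem A(2). Hence the ideal $C=\{a\in A:aT=Ta=0\}$ has finite codimension. Let bars denote images in the semiprime ring $\bar A=A/R$.

Suppose $x\in C$ has nonzero central image. Lemma 3(1), with $J=Ax^3A+T$, gives $\bar x^5\in\bar x^6\bar A$. So $v=\bar x^5\neq0$ satisfies $v=v^2r$ for some $r\in\bar A$. Then $vr$ is an identity element of the ideal $v\bar A$, hence a nonzero central idempotent.

Write the Noetherian ring $\bar A$ as a finite product of indecomposable rings $A_i$. If $\bar C\cap A_i=0$, then $A_i$ is finite-dimensional. Otherwise Rowen's theorem and the previous paragraph give $A_i\subseteq\bar C$. The previous paragraph then shows that every nonzero central element of $A_i$ is invertible in $A_i$. So $A_i$ is simple, and it is Artinian by Kaplansky's theorem.

Thus $\bar A$ is Artinian. Since $A$ is Noetherian and $R^3=0$, so is $A$. ∎

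### Hopf algebras

Sufficiency follows from Theorem B(b). For necessity we use two standard results.

* A Hopf algebra with a nonzero finite-dimensional one-sided ideal is finite-dimensional [S].
* A finite-dimensional Hopf algebra is Frobenius and has bijective antipode. Its left integrals form a one-dimensional ideal $Kt$, and $\varepsilon(t)\ne0$ exactly when it is semisimple [LS].

Let $A$ be strongly associative and not semiprime. By Theorem A(2) it has a nonzero one-sided ideal of dimension at most two, so it is finite-dimensional. Since $t^2=\varepsilon(t)t=0$, the ideal $Kt$ has square zero. Lemma 6 then excludes exceptional ideals.

The left and right socles of $A$ coincide. The square-zero ideal $T=R\cap\operatorname{soc}A$ is scalar on one side. It is stable under the antipode, so it is left scalar. Since $t\in T$, the left action on $T$ is given by $\varepsilon$.

Every simple left module embeds in $A$, and a non-projective one embeds in $T$. So all nontrivial simple modules are projective, hence injective, and they belong to simple blocks. Therefore
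$$A=B\times\Lambda,\qquad B\text{ semisimple},\qquad\Lambda=K\oplus R,$$
where $\Lambda$ is the block of the trivial module. As $\Lambda$ is local Frobenius, the algebra $N=R$ has $X=Y=S$ of dimension one.

The $A$-module $\Lambda\otimes\Lambda$ has only trivial composition factors, so $B$ annihilates it. Thus $\Lambda$ is a quotient bialgebra. By the counit axiom, its comultiplication $\delta$ satisfies
$$\delta(x)\in x\otimes1+1\otimes x+R\otimes R\qquad(x\in R).$$

If $R^2=0$, then $R=S=Kx$ and $0=\delta(x)^2=2x\otimes x$. So $p=2$ and $\Lambda=K[x]/(x^2)$.

If $R^2\ne0$, then $R^2=S$. Let $x,y\in R\setminus R^2$. By (N1), $x^2\ne0$. Consider $0=\delta(x)^2\delta(y)$ in the graded algebra associated with the radical filtration. Its component in $R^2\otimes(R/R^2)$ is
$$x^2\otimes\bar y+2xy\otimes\bar x=0.$$
Hence $\bar y\in K\bar x$, so $\Lambda=K[x]/(x^3)$. Taking $y=x$ gives $p=3$. ∎

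### Group algebras

Suppose $KG$ is strongly associative and not semiprime. Then $G$ is finite, and $KG=B\times\Lambda$ as above, with $\dim\Lambda=p\in\{2,3\}$. Let $Q$ be the kernel of $G\to\Lambda^\times$. Distinct group-like elements of $\Lambda$ are linearly independent, so $\Lambda=K[G/Q]$ and $|G/Q|=p$. The $KG$-module $\Lambda$ is projective and $Q$ acts trivially on it, so $p\nmid|Q|$. Hence $G=Q\rtimes\langle g\rangle$ with $g$ of order $p$.

The groups listed in Corollary D also have $p\nmid|Q|$, because $C_Q(g)=1$ gives $|Q|\equiv1\pmod p$. So consider any finite $G=Q\rtimes\langle g\rangle$ with $g$ of order $p$ and $p\nmid|Q|$. Let $e_Q$ be the averaging idempotent of $Q$. Then
$$KG\cong K[x]/(x^p)\times(1-e_Q)KG.$$
It remains to show that the second factor is semisimple exactly when $C_Q(g)=1$. This factor is defined over the perfect field $\mathbb F_p$, so we may take $K$ algebraically closed.

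The element $g$ permutes the simple factors of $KQ$. An orbit of length $p$ contributes a matrix algebra to $KG$. By Skolem–Noether, a fixed factor $M_n(K)$ contributes $M_n(K)\otimes KC_p$, which is not semisimple. So $(1-e_Q)KG$ is semisimple exactly when $Ke_Q$ is the only fixed factor.

We finish with Brauer's permutation argument. The primitive central idempotents and the class sums are two bases of the centre of $KQ$, both permuted by $g$. They have equally many orbits, namely the dimension of the fixed space. Orbits have size $1$ or $p$, so they have equally many fixed elements. A $g$-stable conjugacy class of $Q$ has size prime to $p$, so it contains an element fixed by $g$. Thus there is only one fixed factor exactly when $C_Q(g)=1$. ∎
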